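\documentclass[11pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\arena}{\mathcal{A}}
\DeclareMathOperator{\infi}{Inf}
\DeclareMathOperator{\occ}{Occ}
\DeclareMathOperator{\score}{Sc}
\DeclareMathOperator{\acc}{Acc}
\DeclareMathOperator{\last}{Last}
\DeclareMathOperator{\init}{Init}
\DeclareMathOperator{\update}{Upd}
\DeclareMathOperator{\nxt}{Nxt}

\title{Why Three Is Enough:\\ From Safety Games to Muller Games by Rewinding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Neider, Rabinovich, and
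Zimmermann that a Muller game can be solved via a safety game which tracks one
player's scores up to three. The original proof relies on a theorem of Fearnley
and Zimmermann, obtained by induction over Zielonka trees. We replace it by a
direct argument: a player who can force a score of three wins the Muller game by
rewinding his record of the play whenever that score is reached. As a result,
one safety game yields finite-state winning strategies for both players. We also
lower the bound on its size from $(n!)^3$ to $8^n\cdot n!$.
\end{abstract}

\section{Introduction}

In a Muller game, the winner of an infinite play is decided by the set of
vertices that recur forever. McNaughton~\cite{M00} proposed to follow the
progress of such a play by keeping scores. The score of a set $F$ counts the
complete passes through $F$ since the play was last outside of $F$. Neider,
Rabinovich, and Zimmermann~\cite{NRZ12} used scores to turn a Muller game into a
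safety game, in which Player~$0$ must keep the scores of all of her opponent's
sets below three. Solving this game gives both winning regions of the Muller
game and a finite-state winning strategy for Player~$0$.

It is easy to see that Player~$0$ wins the Muller game if she wins the safety
game. The difficulty lies in the converse, which is imported in~\cite{NRZ12}
from Fearnley and Zimmermann~\cite{FZ12} (see also~\cite{Z12}): the winner of a
Muller game can keep the loser's scores at most two. That proof starts from the
decomposition of the winning regions computed by Zielonka's
algorithm~\cite{Z98}. Since Zielonka's strategies do not bound the scores by a
constant, it builds new ones by induction over the Zielonka tree, with a
separate inductive step for each player. The induction hypothesis has to be
strengthened to plays that begin with a so-called burden, a prefix inherited
from an outer level of the recursion. Later work on quantitative Muller
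games~\cite{W17} also imports this result, and we know of no other approach to
it.

We prove the contrapositive instead. Suppose that Player~$1$ can force a score of
three. He follows a strategy that does so and writes down the play. When he
succeeds, his record ends in three consecutive blocks with the same set of
vertices. The current vertex also occurs in the second block, so he erases
everything after that occurrence and carries on from there. We show that this
wins the Muller game. Each block has a purpose: the first remains in the record,
the second provides a place to resume, and the third is erased and must be
replaced by new moves.

The only fact about games used in this argument is the solution of safety games
by an attractor. We need neither Zielonka trees, nor parity games, nor an
induction over subgames. The finite-state determinacy of Muller
games~\cite{BL69} and the theorem of Fearnley and Zimmermann come out as
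corollaries. Moreover, Player~$1$ obtains a winning strategy from the same
safety game as Player~$0$, whereas a second game is solved for this purpose
in~\cite{NRZ12}.

Reusing a strategy for a finite game by deleting cycles from the play is an idea
of Ehrenfeucht and Mycielski~\cite{EM79}, developed in general form by Aminof
and Rubin~\cite{AR14}. There, a cycle is deleted as soon as it closes, and the
method applies if a player wins every play whose deleted cycles are all good for
him. This fails for Muller conditions, as a union of good sets may be bad. Our
contribution is the observation that it suffices to leave a block with the same
vertices behind. The safety game itself, the strategy for Player~$0$, and the
way of counting its vertices by latest appearance records~\cite{GH82} are due
to~\cite{NRZ12}. We include full proofs of these parts, and afterwards sharpen
the count.

\section{Definitions}

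For a finite or infinite word $w$, let $\occ(w)$ be the set of letters occurring
in $w$ and $\infi(w)$ the set of those occurring infinitely often. The final
letter of a non-empty finite word $w$ is $\last(w)$.

An arena $\arena=(V,V_0,V_1,E)$ is a finite directed graph $(V,E)$ in which every
vertex has a successor, with $V$ partitioned into the vertices $V_0$ of
Player~$0$ (she) and $V_1$ of Player~$1$ (he). A play is an infinite path, and a
play prefix is a non-empty finite path. A strategy $\sigma$ for Player~$i$
assigns to each word ending in $V_i$ a successor of its last vertex. It is
positional if it depends on the last vertex only. A play or play prefix is
consistent with $\sigma$ if all moves of Player~$i$ in it are the ones
prescribed by $\sigma$.

A finite-state strategy is given by a finite set $M$ of memory states and
functions $\init\colon V\to M$, $\update\colon M\times V\to M$, and
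$\nxt\colon V_i\times M\to V$. Along a play $\rho_0\rho_1\cdots$, the memory takes
the values $t_0=\init(\rho_0)$ and $t_{m+1}=\update(t_m,\rho_{m+1})$, and at
$\rho_m\in V_i$ the strategy moves to the successor $\nxt(\rho_m,t_m)$. We only
specify these functions on the arguments that arise in the plays of interest.
The remaining values are arbitrary.

A Muller game $\game=(\arena,\F_0,\F_1)$ comes with a partition $(\F_0,\F_1)$ of
the loops of $\arena$, that is, of its non-empty strongly connected vertex sets.
Player~$i$ wins a play $\rho$ if $\infi(\rho)\in\F_i$. A safety game comes with a
set of forbidden vertices, and Player~$1$ wins exactly the plays that visit one
of them. In either case, a strategy is winning from $W\subseteq V$ if its owner
wins all plays that start in $W$ and are consistent with it. Claims about
strategies from $W=\emptyset$ are regarded as vacuous. The winning region
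$W_i(\game)$ is the set of vertices from which Player~$i$ has a winning strategy.
The two regions are disjoint, since any two strategies can be played against
each other.

In a safety game, Player~$1$'s winning region is his attractor of the forbidden
vertices. This is the least set that contains the forbidden vertices, every
vertex of $V_1$ with some successor in the set, and every vertex of $V_0$ with
all successors in the set. He wins from there positionally, by moving to
vertices that entered the set earlier. The complement is Player~$0$'s winning
region: it contains no forbidden vertex, Player~$1$ has no edge out of it, and
Player~$0$ always has an edge that stays in it.

\section{Scores and Blocks in Muller Games}

In this section, we recall McNaughton's scores, together with the accumulators
of~\cite{FZ12}, and describe them by a factorization of the play. From now on, we
fix a Muller game $\game=(\arena,\F_0,\F_1)$ with $\arena=(V,V_0,V_1,E)$ and
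$n=|V|$.

\begin{definition}
\label{def_score}
Let $\emptyset\neq F\subseteq V$. The score and the accumulator of $F$ are given by
$\score_F(\varepsilon)=0$, $\acc_F(\varepsilon)=\emptyset$, and, for $w\in V^*$ and
$v\in V$,
\[
\bigl(\score_F(wv),\acc_F(wv)\bigr)=
\begin{cases}
(0,\ \emptyset) & \text{if $v\notin F$,}\\
(\score_F(w)+1,\ \emptyset) & \text{if $\acc_F(w)\cup\{v\}=F$,}\\
(\score_F(w),\ \acc_F(w)\cup\{v\}) & \text{otherwise.}
\end{cases}
\]
A word $w$ is safe if $\score_F(w')\le 2$ for all $F\in\F_1$ and all prefixes $w'$
of $w$, including $w$ itself.
\end{definition}

An $F$-block is a word $x$ with $\occ(x)=F$ whose last letter occurs in it only
once.

\begin{remark}
\label{rem_blocks}
The longest suffix of $w$ that lies in $F^*$ has the form $x_1\cdots x_k\,r$, where
$k=\score_F(w)$, every $x_j$ is an $F$-block, and $\occ(r)=\acc_F(w)\subsetneq F$.
\end{remark}

This holds by induction on $w$. The three cases of Definition~\ref{def_score}
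respectively discard the factorization, turn $rv$ into a new block, and extend the
remainder $r$ by $v$. The correctness of the safety game depends on just two
properties of scores.

\begin{lemma}
\label{lem_safe}
Let $\rho$ be a play, $w\in V^*$, and $v\in V$.
\begin{enumerate}
\item\label{safe_win} If all prefixes of $\rho$ are safe, then Player~$0$ wins $\rho$.
\item\label{safe_blocks} If $w$ is safe and $wv$ is not, then $wv=uxyz$ with
$\occ(x)=\occ(y)=\occ(z)\in\F_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{safe_win}. The play eventually stays in $F=\infi(\rho)$ and keeps visiting
all of $F$. So the score of $F$ is unbounded, and $F\notin\F_1$.

\ref{safe_blocks}. The letter $v$ raises the score of some $F\in\F_1$ to three and
empties its accumulator. Apply Remark~\ref{rem_blocks} to $wv$.
\end{proof}

\section{Winning Muller Games by Rewinding}
\label{sec_main}

In this section, we prove the main theorem of~\cite{NRZ12}, which consists of the
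first three statements below. The fourth is a by-product of our proof.

\begin{theorem}
\label{thm_main}
From $\game$ one can compute a safety game $\game_S$, with vertex set $V^S$, and a
map $f\colon V\to V^S$ such that the following hold.
\begin{enumerate}
\item\label{main_regions} $W_i(\game)=f^{-1}(W_i(\game_S))$ for both $i\in\{0,1\}$.
\item\label{main_zero} Player~$0$ wins $\game$ from $W_0(\game)$ by a finite-state
strategy with memory $M\subseteq W_0(\game_S)$.
\item\label{main_size}
$|V^S|\le 1+\sum_{k=1}^{n}\binom nk\cdot k!\cdot 2^k\cdot k!$, and this number is at
most $(n!)^3$ if $n\ge4$.\footnote{The condition $n\ge 4$ is not stated
in~\cite{NRZ12}, but the inequality requires it: for $n=1,2,3$, the number is $3$,
$21$, and $343$.}
\item\label{main_one} Every positional strategy that wins $\game_S$ for Player~$1$
from $W_1(\game_S)$ can be turned effectively into a finite-state strategy that
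wins $\game$ for him from $W_1(\game)$.
\end{enumerate}
\end{theorem}

We use the game of~\cite{NRZ12}, with the forbidden vertices merged into one, as is
done there for the size bound. The state of a safe play prefix $w$ is
\[
[w]=\Bigl(\last(w),\ \bigl(\score_F(w),\acc_F(w)\bigr)_{F\in\F_1}\Bigr),
\]
and we put $[w]=\bot$ if $w$ is not safe. By Definition~\ref{def_score}, the state
$[wv]$ can be computed from $[w]$ and $v$. The game $\game_S$ is defined as follows.
\begin{itemize}
\item $V^S$ consists of $\bot$ and the states of the safe play prefixes.
\item For safe $w$, the vertex $[w]$ belongs to the owner of $\last(w)$, and its
successors are the states $[wv]$ with $(\last(w),v)\in E$.
\item The only forbidden vertex is $\bot$. It belongs to Player~$1$ and is its own
only successor.
\end{itemize}
Let $f(v)=[v]$, and note that one-letter words are safe. There are finitely many
states, so $\game_S$ can be built by a graph search from the vertices $f(v)$.

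Write $U_i=f^{-1}(W_i(\game_S))$. We show that Player~$i$ wins $\game$ from $U_i$,
starting with the easy case of Player~$0$.

\begin{lemma}
\label{lem_zero}
Player~$0$ has a strategy with memory $W_0(\game_S)$ under which all play prefixes
starting in $U_0$ are safe. It is winning from $U_0$.
\end{lemma}

\begin{proof}
She stores the state of the play prefix: $\init(v)=[v]$ and $\update([w],v)=[wv]$,
whenever these are in $W_0(\game_S)$. With memory $[w]$ and $\last(w)\in V_0$, she
moves to a successor $v$ with $[wv]\in W_0(\game_S)$. Such a successor exists, and
Player~$1$ has no edge out of $W_0(\game_S)$. So in a play from $U_0$, the states
of all prefixes lie in $W_0(\game_S)$ and hence differ from $\bot$. She wins by
Lemma~\ref{lem_safe}.\ref{safe_win}.
\end{proof}

The next lemma is the heart of the proof. It takes the place of the theorem of
Fearnley and Zimmermann.

\begin{lemma}
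\label{lem_rewind}
Let $W\subseteq V$, let $\tau$ be a strategy for Player~$1$ in $\game$, and let $T$ be
the set of safe play prefixes that start in $W$ and are consistent with $\tau$. If $T$
is finite, then Player~$1$ has a winning strategy from $W$ with memory $T$.
\end{lemma}

\begin{proof}
Player~$1$ keeps a record $t\in T$ that ends in the current vertex, and moves to
$\tau(t)$ when it is his turn. Initially, the record is the starting vertex. When
either player moves to a vertex $v$, he appends $v$ to the record. The word $tv$ is a
play prefix consistent with $\tau$. If it is safe, it is the new record. Otherwise,
Lemma~\ref{lem_safe}.\ref{safe_blocks} gives a factorization
\[
tv=uxyz\qquad\text{with}\qquad\occ(x)=\occ(y)=\occ(z)\in\F_1 .
\]
As $v=\last(z)$ occurs in $y$, some prefix $y'$ of $y$ ends in $v$. He now
\emph{rewinds} the record:
\[
u\,x\,y\,z\quad\longmapsto\quad u\,x\,y' .
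\]
The result ends in $v$ and is a prefix of $t$, so it is in $T$. We call $|u|$ the
height of the rewind. Fixing these choices for each pair $(t,v)$ defines a strategy
with memory $T$.

Let $\rho$ be a play from $W$ that is consistent with this strategy, and let $t_m$ be
the record after $\rho_0\cdots\rho_m$. The records have bounded length. Hence there
are infinitely many rewinds, and their heights are bounded. Let $h$ be the least height
that occurs infinitely often. Pick a rewind of height $h$ after which all rewinds have
height at least $h$, and consider only times $m$ after it. Then $|t_m|>h$. Let $s_m$ be
$t_m$ without its first $h$ letters. We claim that
\begin{equation}
\label{eq_grow}
\occ(s_{m+1})=\occ(s_m)\cup\{\rho_{m+1}\}.
\end{equation}
Without a rewind, $s_{m+1}=s_m\rho_{m+1}$. With a rewind, $s_m\rho_{m+1}=u'xyz$ and
$s_{m+1}=u'xy'$, where $u'$ is $u$ without its first $h$ letters. Both words have the
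vertex set $\occ(u'x)$, which proves the claim.

By~\eqref{eq_grow}, the sets $\occ(s_m)$ are eventually equal to a fixed set $S$, and
$\infi(\rho)\subseteq S$. After that point, there are still infinitely many rewinds of
height exactly $h$. In each of them $u'$ is empty, so
$S=\occ(x)=\occ(z)\in\F_1$, and $z$ is erased. Thus every vertex of $S$ is erased from
the record infinitely often. It must then be appended infinitely often, that is,
visited infinitely often by $\rho$. Therefore $\infi(\rho)=S\in\F_1$.
\end{proof}

The following game from~\cite{FZ12} shows why the block $x$ is needed.

\begin{example}
Let $V=\{0,1,2\}$ and $V_0=\{1\}$. There are edges in both directions between $1$ and
each other vertex, and self-loops at $0$ and $2$. Let $\F_1=\{\{0,1\},\{1,2\}\}$. From
vertex $1$, Player~$1$ can force one of the prefixes $10\,01$ and $12\,21$, each of
which consists of two blocks. He could rewind either of them to $1$, but his record
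would then lose a vertex, contrary to~\eqref{eq_grow}. And indeed, Player~$0$ wins by
choosing $0$ and $2$ in turn.
\end{example}

It remains to count the states.

\begin{lemma}
\label{lem_size}
The game $\game_S$ satisfies Theorem~\ref{thm_main}.\ref{main_size}.
\end{lemma}

\begin{proof}
Let $w$ be a safe play prefix. List its distinct vertices as $v_1,\ldots,v_k$ in the
order of their last occurrences, beginning with $v_1=\last(w)$. The vertex sets of the
suffixes of $w$ are exactly the sets $C_j=\{v_1,\ldots,v_j\}$ with $0\le j\le k$. For
non-empty $F\subseteq V$, the vertex set of the suffix in Remark~\ref{rem_blocks} is
therefore the largest $C_j$ contained in $F$.
\begin{itemize}
\item If this $C_j$ is not $F$, then the suffix contains no $F$-block. So
$\score_F(w)=0$ and $\acc_F(w)=C_j$ are determined by the list.
\item If $C_j=F$, then there is at least one block, and the remainder $r$ is a suffix of
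$w$ with $\occ(r)\subsetneq C_j$. So $\acc_F(w)=C_{a_j}$ for some $0\le a_j<j$, and
$\score_F(w)\in\{1,2\}$ if $F\in\F_1$.
\end{itemize}
Hence each of the $\binom nk\cdot k!$ lists of length $k$ accounts for at most
$\prod_{j=1}^k 2j=2^k\cdot k!$ states. Adding $\bot$ gives the first bound. This bound is
at most $(n!)^2\sum_{k=0}^n2^k<2^{n+1}(n!)^2$, and $2^{n+1}\le n!$ for $n\ge5$. For $n=4$,
it equals $10473$, which is less than $24^3=13824$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $\tau_S$ be a positional strategy that wins $\game_S$ for Player~$1$ from
$W_1(\game_S)$. For a safe play prefix $w$ ending in $V_1$, let $\tau(w)$ be a successor
$v$ of $\last(w)$ with $[wv]=\tau_S([w])$. Define $\tau$ arbitrarily elsewhere. If a safe
play prefix $w$ starts in $U_1$ and is consistent with $\tau$, then the states of its
prefixes form a path from $W_1(\game_S)$ that is consistent with $\tau_S$ and avoids
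$\bot$. This path repeats no state, as Player~$0$ could otherwise follow the resulting
cycle forever. Hence $|w|<|V^S|$. So Lemma~\ref{lem_rewind} applies with $W=U_1$, and its
construction is effective.

By Lemmas~\ref{lem_zero} and~\ref{lem_rewind}, we have $U_i\subseteq W_i(\game)$ for both
$i$. The sets $U_0$ and $U_1$ cover $V$, and the winning regions of $\game$ are disjoint,
so both inclusions are equalities. This is statement~\ref{main_regions}. The same two
lemmas now give statements~\ref{main_zero} and~\ref{main_one}, and
statement~\ref{main_size} is Lemma~\ref{lem_size}.
\end{proof}

Applying Lemma~\ref{lem_zero} to $\game$ and to the game with the players exchanged, we
recover the results on which the original proof was built.

\begin{corollary}[\cite{BL69,FZ12}]
\label{cor_fz}
The winning regions of a Muller game partition its vertices. Each Player~$i$ has a
finite-state winning strategy from $W_i(\game)$ under which no set in $\F_{1-i}$ ever has
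a score above two.
\end{corollary}

As the safety game is unchanged, the antichain memory and the permissive strategies
of~\cite{NRZ12} can be derived from it as before, with Corollary~\ref{cor_fz} in place of
the appeal to~\cite{FZ12}.

\section{A Sharper Bound for the Safety Game}

The proof of Theorem~\ref{thm_main} is complete. In this section, we add that the count in
Lemma~\ref{lem_size} is wasteful, because the numbers $a_j$ cannot vary independently. The
argument resembles the one showing that two sets cannot reach a threshold score at the
same time~\cite{M00,FZ12}.

\begin{theorem}
The game $\game_S$ has at most $8^n\cdot n!$ vertices.
\end{theorem}

\begin{proof}
In the notation of the proof of Lemma~\ref{lem_size}, we show that $a_i\le a_j$ for
$1\le i<j\le k$. Let $x$ and $r$ be the last block and the remainder of $w$ for $C_i$, and
let $x'$ and $r'$ be those for $C_j$. Both $xr$ and $x'r'$ are suffixes of $w$. The second
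is longer, since only it contains $v_j$. If $|r|>|r'|$, then $x'$ covers all of $x$ and ends
inside $r$. Its last letter then belongs to $C_i$ and has already occurred in $x$, which is
impossible for a block. So $r$ is a suffix of $r'$, and $a_i\le a_j$.

There are $\binom{2k-1}{k}\le 4^k/2$ non-decreasing sequences of length $k$ over
$\{0,\ldots,k-1\}$. A state other than $\bot$ is determined by a list of some length $k$,
such a sequence, and at most $k$ scores from $\{1,2\}$. Hence
\[
|V^S|\le 1+\sum_{k=1}^n n!\cdot\frac{4^k}{2}\cdot2^k\le 1+\frac47\cdot 8^n\cdot n!\le 8^n\cdot n!.
\qedhere
\]
\end{proof}

\section{Conclusion}

We have derived the translation of Muller games into safety games from one rewinding
argument and the attractor construction. The argument explains the threshold three, and it
extracts winning strategies for both players from a single safety game. This does not
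conflict with the topological obstruction noted in~\cite{NRZ12}. That obstruction concerns
reductions which preserve the winner of every play, whereas rewinding translates
strategies.

An asymmetry between the players remains. Player~$0$'s memory states are vertices of
$\game_S$, while those of Player~$1$ correspond to paths in $\game_S$ and may be far more
numerous. Exchanging the players gives him a small memory, at the price of a second safety
game. We do not know whether rewinding can be implemented with memory $W_1(\game_S)$.

\end{document}
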